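\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}^3}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\apeir}{apeir}

\begin{document}

\title[Polygonal Complexes]{A Short Enumeration of the Regular Polygonal Complexes in Space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A regular polygonal complex in euclidean $3$-space is a discrete flag-transitive structure of vertices, edges and polygons, in which more than two faces may meet at an edge. Pellicer and Schulte proved that the complexes of this kind other than polyhedra fall into 25 similarity classes. Of these, 21 are simply flag-transitive, and four are $2$-skeletons of regular $4$-apeirotopes. We give a short and self-contained proof. Only six graphs can underlie a vertex-figure. Each of them determines the vertex stabilizer up to index~$2$, and the complex is then specified by choosing at most two further symmetries of a cube.
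\end{abstract}

\maketitle

\section{Introduction}

In the skeletal theory of polyhedra, begun by Gr\"unbaum~\cite{gr}, a face is a cycle or a two-way infinite path of line segments, and need not lie in a plane. The regular polyhedra of this theory in euclidean $3$-space $\E$ were found by Gr\"unbaum and Dress~\cite{d1,d2}; a shorter derivation is due to McMullen \& Schulte~\cite{ordinary,arp}. Allowing each edge to lie in $r\geq 2$ faces leads to {\em polygonal complexes}. Pellicer \& Schulte~\cite{ps1,ps2} showed that there are 25 regular ones with $r\geq 3$, up to similarity.

Their proof occupies two papers. It treats complexes with face mirrors by way of the regular $4$-apeirotopes, and sorts the others by the dimensions of the mirrors of two generating involutions. Some of the resulting six classes are settled by examining the possible positions of mirrors and axes, and the rest by operations that pass between classes. We know of no other proof; the later accounts \cite{nets,sw} rest on this one.

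The proof given here determines the vertex-figure first. The vertex stabilizer is then the full symmetry group of that figure or a subgroup of index~$2$. The one remaining generator has the form $p\mapsto v-pB$, where $B$ is a symmetry of a cube that fixes the edge vector $v$ and satisfies $B^2=I$. The complexes can now be counted directly, as $8+4+13$, and their existence follows from congruence conditions on integer vectors. The classification uses only Bieberbach's theorem and the list of finite rotation groups. It needs no result of \cite{ps1,ps2}, and no enumeration of polyhedra, apeirotopes or nets.

Several ingredients have earlier sources. The reduction to the octahedral group and the use of Wythoff's construction (Lemmas~\ref{cubic}--\ref{wythoff}) follow the approach of \cite{ps1}. The normalizing argument in Section~\ref{planar} is that of \cite[\S5]{ps2}, and the point sets in Lemma~\ref{stab} are vertex-sets described in \cite{ps1,ps2}. Starting from the neighbors of a vertex is the method by which Delgado Friedrichs, O'Keeffe \& Yaghi~\cite{doy} classified the regular and quasiregular nets. Schulte~\cite{nets} used their list to identify the edge graphs of the complexes once these were known.

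Section~\ref{basic} reduces the problem to a finite one and finds the six vertex-figures. Sections~\ref{twelve} and~\ref{eight} count the complexes with twelve edges and with at most eight edges at a vertex, respectively. Section~\ref{enum} collects the results and matches them with the notation of \cite{ps1,ps2}.

\section{Terminology and basic facts}
\label{basic}

We use the definitions of \cite{ps1}. A {\em polygon\/} is a cyclic sequence of at least three distinct points, or a two-way infinite sequence of distinct points, together with the segments joining consecutive points; a compact set may meet only finitely many of these segments. A ({\em polygonal\/}) {\em complex\/} $\K$ in $\E$ is a system of points ({\em vertices\/}), segments between them ({\em edges\/}), and polygons made of these edges ({\em faces\/}), subject to four conditions.
\begin{itemize}
\item The graph of vertices and edges is connected.
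\item The {\em vertex-figure\/} at each vertex $p$ is connected. This graph has the neighbors of $p$ as its vertices, and joins $q$ to $q'$ once for every face in which $q,p,q'$ are consecutive.
\item All edges lie in the same finite number $r\geq 2$ of faces.
\item A compact set meets only finitely many faces.
\end{itemize}
The complexes with $r=2$ are the {\em polyhedra}. A {\em flag\/} consists of a vertex, an edge and a face that are mutually incident. The complex is {\em regular\/} if its group $G$ of isometric symmetries is transitive on the flags, and {\em simply flag-transitive\/} if in addition the flag stabilizers in $G$ are trivial.

Mappings act on the right, and subscripts on groups denote stabilizers. The {\em special group\/} $G_*$ consists of the linear parts of the elements of $G$. We write $W=[3,4]$ for the symmetry group of the cube with vertices $(\pm1,\pm1,\pm1)$. Its elements are the 48 signed permutations of the coordinates, and we denote each by the image of $(x,y,z)$ under it.

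We need two classical facts. The first is Bieberbach's theorem in the following form (see \cite[\S5.4 and Ch.~7]{rat}). A discrete group of isometries of $\E$ leaves invariant a non-empty affine subspace on which it acts with compact quotient; if this subspace is $\E$, then the translations in the group form a lattice of rank~$3$. The second is that a finite group of rotations of $\E$ is cyclic, dihedral, tetrahedral, octahedral or icosahedral (see \cite[Ch.~2]{gb}).

From now on $\K$ is a regular complex with $r\geq 3$. Fix a base flag with vertex $o$, edge $ov$ and face $F$, and let $u,o,v$ be consecutive vertices of $F$. Take $o$ as the origin and put $H:=G_o$. The group $H_v$ is transitive on the faces containing $ov$, so
\begin{equation}
\label{three}
|H_v|\geq r\geq 3 .
\end{equation}

\begin{lemma}
\label{cubic}
The complex $\K$ does not lie in a plane, and $u,o,v$ are not collinear. After a similarity we may assume that $G_*\leq W$ and that $v$ is $(0,1,1)$, $(1,1,1)$ or $(1,0,0)$.
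\end{lemma}

\begin{proof}
If $\K$ lay in a plane, then $H_v$ would induce at most two isometries on its affine hull, giving $r\leq 2$. If $u,o,v$ were collinear, then any two consecutive edges of a face would be collinear, and the two connectedness conditions would put $\K$ in a line. This proves the first sentence.

The vertex-set is therefore locally finite and spans $\E$, so $G$ is discrete and $H$ is finite. Since $H_v$ fixes the line $ov$ pointwise, (\ref{three}) shows that it contains a non-trivial rotation about this line. Thus every edge lies on the axis of a non-trivial rotation in $G$.

A point fixed by $G$ would lie on the lines $ou$ and $ov$, and so would be $o$; but $G$ moves $o$. A line invariant under $G_*$ would be parallel or perpendicular to the rotation axis $ov$. By edge-transitivity it would then be parallel to all edges or perpendicular to all edges, and $\K$ would lie in a plane. So $G_*$ leaves no line, and hence no plane, invariant.

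By Bieberbach's theorem, $G_*$ now preserves a lattice of rank $3$. It is therefore finite, and its elements have integral traces. The rotation group $\{(\det A)A : A\in G_*\}$ has no invariant line and no element of order $5$, so it is tetrahedral or octahedral. Hence $G_*\leq W$ in suitable coordinates. Finally, $v$ lies on a rotation axis of the cube, so a scaling and an element of $W$ take it to one of the three stated points.
\end{proof}

Let $P$ be the plane through $u,o,v$, and let $M$ be the reflection in $P$; it need not belong to $G$. An isometry that preserves $F$ and fixes $o$ and $v$ must fix every vertex of $F$. Consequently,
\begin{equation}
\label{flag}
\text{the isometries fixing the base flag are $I$ and, if $F\subset P$, also $M$.}
\end{equation}
By flag-transitivity we can choose $R_0,R_1\in G_F$ such that $R_0$ interchanges $o$ and $v$, while $R_1$ fixes $o$ and interchanges $u$ and $v$.

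\begin{lemma}
\label{gens}
{\rm (a)} Both $R_0$ and $R_1$ are involutions, and
\begin{equation}
\label{rzero}
pR_0=v-pB \quad (p\in\E), \qquad\text{where } B\in W_v \text{ and } B^2=I.
\end{equation}
{\rm (b)} We have $G=\langle H,R_0\rangle$, and $\K$ is determined by $v$, $H$, $R_1$ and $B$.

\noindent
{\rm (c)} The face $F$ is planar if and only if $B$ preserves $P$. It is impossible for both $H$ and $B$ to preserve $P$.
\end{lemma}

\begin{proof}
The squares of $R_0$ and $R_1$ preserve orientation and fix the base flag, so they are trivial by (\ref{flag}). Let $-B$ be the linear part of $R_0$. Then $B\in W$ and $B^2=I$. The equations $oR_0=v$ and $vR_0=o$ give (\ref{rzero}).

The neighbors of $o$ form the set $vH=oR_0H$. Hence the orbit of $o$ under $\langle H,R_0\rangle$ is closed under taking neighbors, and so contains every vertex. As this subgroup contains $G_o$, it equals $G$. The successive vertices of $F$ are the points $o(R_1R_0)^i$, and $\K$ consists of the images of $o$, $ov$ and $F$ under $G$. This proves (b).

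The plane $P$ is preserved by $R_1$, and is preserved by $R_0$ exactly when it is preserved by $B$. This gives the first part of (c). If $H$ and $B$ both preserved $P$, then (b) would put $\K$ in $P$.
\end{proof}

Let $Q$ be the vertex-figure at $o$, with multiplicities of edges ignored. Its vertices form the orbit $vH$, and its edges are the images of $uv$ under $H$. Thus $H$ is transitive on the {\em arcs\/} (ordered pairs of adjacent vertices) of $Q$, and the neighbors of $v$ in $Q$ form the orbit $uH_v$.

The next lemma is the form of Wythoff's construction that we use to prove existence. In it, the data are not assumed to come from a complex.

\begin{lemma}
\label{wythoff}
Let $v\in\Z^3$ and $H\leq W$, let $R_1\in H$ be an involution such that $v$ and $u:=vR_1$ are linearly independent, and let $B\in W_v$ with $B^2=I$. Define $P$, $M$ and $R_0$ as above, and put $\Gamma:=\langle H,R_0\rangle$. Let $Q$ be the graph formed by the images of $uv$ under $H$. Put $r:=|H_v|/2$ if $M\in H$ and $PB=P$, and $r:=|H_v|$ otherwise.

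Suppose that $Q$ is connected, that $\Gamma_o=H$, and that $r\geq 3$. Then these data belong to a regular complex $\K(H,R_1,B)$, which has $r$ faces at each edge, has $Q$ underlying its vertex-figure, and admits $\Gamma$ as a flag-transitive group. If $PB\neq P$, or if $M$ does not preserve $Q$, then this complex is simply flag-transitive and $\Gamma$ is its full symmetry group.
\end{lemma}

\begin{proof}
The points $p_i:=o(R_1R_0)^i$ lie in $\Z^3$ and include $p_{-1}=u$, $p_0=o$ and $p_1=v$. Being the successive points of an orbit of a cyclic group, they form a finite or infinite polygon $F$. As before, $F\subset P$ if and only if $PB=P$. Take the images of $o$, $ov$ and $F$ under $\Gamma$ as vertices, edges and faces. Since $p_iR_1=p_{-i}$ and $p_iR_0=p_{1-i}$, the group $\langle R_0,R_1\rangle$ is transitive on the incident vertex-edge pairs of $F$. So $\Gamma$ is transitive on the flags.

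The edge graph is connected, because $H$ and $R_0$ preserve the component of $o$. Since $\Gamma_o=H$, the graph underlying the vertex-figure at $o$ is $Q$, and the faces at $ov$ are the images of $F$ under $H_v$. By (\ref{flag}) there are exactly $r$ of these. The edges have equal length and integral endpoints, so a compact set meets only finitely many edges, and hence only finitely many faces. Thus we have a regular complex. Under either hypothesis of the last assertion, (\ref{flag}) shows that no non-trivial symmetry fixes the base flag, and then the flag-transitive subgroup $\Gamma$ is the full group.
\end{proof}

We return to the given complex $\K$ and determine $Q$.

\begin{lemma}
\label{six}
After applying an element of $W_v$ to $\K$, we have one of the following six cases.
\[
\begin{array}{c|c|c|l}
v & u & |vH| & Q\\ \hline
(0,1,1) & (1,0,1) & 12 & \text{cuboctahedron}\\
(0,1,1) & (-1,0,-1) & 12 & \text{non-standard cuboctahedron}\\
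(1,1,1) & (1,1,-1) & 8 & \text{cube}\\
(1,1,1) & (-1,-1,1) & 4 & \text{tetrahedron}\\
(1,0,0) & (0,1,0) & 6 & \text{octahedron}\\
(1,0,0) & (0,1,0) & 4 & \text{square}
\end{array}
\]
Here a solid stands for its edge graph. The non-standard cuboctahedron joins two vertices of the cuboctahedron when they subtend the angle $2\pi/3$ at $o$.
\end{lemma}

\begin{proof}
Join two points of $vW$ when their scalar product equals $u\cdot v$, and call the resulting graph $\Delta$. Then $Q$ is a connected subgraph of $\Delta$, and both graphs are vertex-transitive. Hence, if $uH_v$ contains all neighbors of $v$ in $\Delta$, then $Q$ is a component of $\Delta$.

Let $v=(0,1,1)$. Then
\begin{equation}
\label{four}
W_v=\{I,\ (x,z,y),\ (-x,y,z),\ (-x,z,y)\},
\end{equation}
so $H_v=W_v$ by (\ref{three}). This group has three orbits on $vW\setminus\{\pm v\}$, consisting of the points whose scalar product with $v$ is $1$, $-1$ or $0$. Thus $Q$ is a component of $\Delta$. If $u\cdot v=1$, then $\Delta$ is the cuboctahedron. If $u\cdot v=-1$, then $\Delta$ is again connected: each edge $pq$ of the cuboctahedron lies in a triangle $pqs$, and $p,-s,q$ is a path in $\Delta$. If $u\cdot v=0$, then $Q$ is a square in the plane $P$ given by $x=0$. Both $H$ and $W_v$ preserve this plane, contrary to Lemma~\ref{gens}(c).

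Let $v=(1,1,1)$. Then $W_v$ is the group of permutations of the coordinates, and by (\ref{three}) $H_v$ contains the cyclic ones. So $H_v$ is transitive on the three points of $vW$ that have scalar product $1$ with $v$, and also on the three with scalar product $-1$. Again $Q$ is a component of $\Delta$, namely the cube or a tetrahedron.

Let $v=(1,0,0)$. Then $W_v$ is dihedral of order $8$, and we may take $u=(0,1,0)$. By (\ref{three}), $H_v$ has order $4$ or $8$, so it contains the half-turn $(x,-y,-z)$. Therefore $uH_v$ consists either of all four neighbors of $v$ in the octahedron $\Delta$, or of $\pm u$ alone. In the first case $Q=\Delta$. In the second, each vertex of $Q$ has just two neighbors and these are antipodal, so $Q$ is the square $v,u,-v,-u$.
\end{proof}

By regularity, a similarity between two complexes can be chosen to match their base flags. It then matches their graphs $Q$ and conjugates one group $H$ into the other. The six cases are distinguished by $|vH|$ and the angle $uov$, so complexes from different cases are not similar.

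\section{Complexes with twelve edges at a vertex}
\label{twelve}

Here $v=(0,1,1)$ and $u=\varepsilon(1,0,1)$, with $\varepsilon=\pm1$. Since $|H|=12\,|H_v|=48$, we have $H=W$. The plane $P$ is given by $x+y=z$. The reflection $M$ takes $(1,1,0)$ to a non-integral point, so it neither lies in $W$ nor preserves $Q$. The two orthogonal mappings that interchange $u$ and $v$ differ by the factor $M$, and therefore
\[ R_1=\varepsilon(y,x,z). \]
Only $\varepsilon$ and $B$ remain to be chosen, and (\ref{four}) allows four choices of $B$.

All eight combinations occur. Indeed, $Q$ is connected, and $\Gamma_o=W$ because every element of $\Gamma$ has its linear part in $W$. So Lemma~\ref{wythoff} gives a simply flag-transitive complex with $r=4$.

To tell the complexes apart, let $w=uR_0=v-uB$ be the vertex that follows $u,o,v$ in $F$. The scalar product $u\cdot(v-w)=u\cdot uB$ takes the values $2,1,0,-1$ as $B$ runs through (\ref{four}). Hence, for fixed $\varepsilon$, the four paths $u,o,v,w$ are mutually dissimilar. We have proved the following.

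\begin{theorem}
\label{thm12}
The regular complexes with $r\geq 3$ and twelve edges at a vertex form eight similarity classes, and all are simply flag-transitive.
\end{theorem}

\section{Complexes with at most eight edges at a vertex}
\label{eight}

Now $Q$ is the cube, tetrahedron, octahedron or square. Let $W_Q$ be its full symmetry group in $\E$. This is a subgroup of $W$ that contains $M$ and is transitive on the arcs of $Q$. It also contains both of the orthogonal mappings that interchange $u$ and $v$, namely a plane reflection $S$ and the half-turn $SM=MS$. Explicitly:
\[
\begin{array}{l|c|c|c|c}
Q & W_Q & |W_Q| & M & S\\ \hline
\text{cube} & [3,4] & 48 & (y,x,z) & (x,y,-z)\\
\text{tetrahedron} & [3,3] & 24 & (y,x,z) & (-y,-x,z)\\
\text{octahedron} & [3,4] & 48 & (x,y,-z) & (y,x,z)\\
\text{square} & [4,2] & 16 & (x,y,-z) & (y,x,z)
\end{array}
\]
The stabilizer of the arc $(u,v)$ in $W_Q$ is $\langle M\rangle$. So a subgroup $H$ of $W_Q$ is transitive on the arcs if and only if
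\begin{equation}
\label{index}
H=W_Q, \qquad\text{or}\qquad |W_Q:H|=2 \ \text{ and }\ M\notin H.
\end{equation}
In either case $M$ normalizes $H$. The following lemma will supply the hypothesis on $\Gamma_o$ in Lemma~\ref{wythoff}.

\begin{lemma}
\label{stab}
Let $R_0$ be as in {\rm (\ref{rzero})}, with $B=(x,z,y)$ if $Q$ is the square. Then the stabilizer of $o$ in $\langle W_Q,R_0\rangle$ is $W_Q$.
\end{lemma}

\begin{proof}
The stabilizer lies in $W$, which settles the cube and the octahedron. In the other two cases it suffices to find a set $D$, invariant under $W_Q$ and $R_0$, that meets $vW$ precisely in the vertices of $Q$.

For the tetrahedron, let $\Lambda$ be the $W$-invariant lattice of vectors in $2\Z^3$ with coordinate sum divisible by $4$, and put $D:=\Lambda\cup(v+\Lambda)$. The points of $vW$ in $D$ are the four vertices of $Q$, and they all lie in $v+\Lambda$. So $W_Q$ preserves each of the two cosets, while $R_0$ interchanges them.

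For the square, let $D$ be $\Z^3$ with the classes of $(0,0,1)$ and $(1,1,0)$ modulo $2$ removed. Then $D\cap vW=\{\pm u,\pm v\}$. The group $W_Q$ preserves each of the removed classes, and $R_0=(1-x,-z,-y)$ interchanges them.
\end{proof}

\subsection{The four complexes with planar faces}
\label{planar}

Suppose $F\subset P$. Then $R_0$ preserves $P$ and so commutes with $M$. Thus $M$ normalizes $G=\langle H,R_0\rangle$. As it also fixes $o$, $ov$ and $F$, it permutes their images under $G$; that is, $M$ is a symmetry of $\K$. Hence $\K$ is not simply flag-transitive, and $H=W_Q$ by (\ref{index}). By Lemma~\ref{gens}(c), $Q$ is not the square.

Multiplying $R_0$ and $R_1$ by $M$ where necessary, we may assume that both reverse orientation. Then $R_1=S$, and $B$ is either $I$ or the half-turn about $ov$. This half-turn is not in $W$ when $v=(1,1,1)$. So there are four possibilities: $B=I$ with $Q$ the tetrahedron, octahedron or cube; and $B=(x,-y,-z)$ with $Q$ the octahedron. Each gives a complex, by Lemmas~\ref{wythoff} and~\ref{stab}. The two with octahedral $Q$ are not similar, since the faces are zigzags in one and squares in the other.

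These four complexes are familiar. If $B=(x,-y,-z)$, then $R_0=(1-x,y,z)$ and $F$ is a unit square, and we have the $2$-skeleton of the cubical tessellation $\{4,3,4\}$. If $B=I$, then $R_0$ is the reflection in the point $\frac12v$. Now for $Q=\{3,3\}$, $\{3,4\}$ or $\{4,3\}$, the regular $4$-apeirotope $\apeir Q$ is by definition obtained by Wythoff's construction, with initial vertex $o$, from this point reflection followed by the three distinguished generators of $W_Q$, the first of which is $S$ (see \cite{pm} and \cite[Section~7F]{arp}). Its group is $\langle W_Q,R_0\rangle$, and its base $2$-face is generated by $R_0$ and $S$. So its $2$-skeleton is $\K(W_Q,S,I)$.

\subsection{The thirteen complexes with non-planar faces}
\label{nonplanar}

Suppose $F\not\subset P$. Then $B$ is an involution in $W_v$ that does not preserve $P$. For $v=(1,1,1)$ these involutions are $(x,z,y)$ and $(z,y,x)$. For $v=(1,0,0)$ they are $(x,z,y)$ and $(x,-z,-y)$. In both cases the two are conjugate under $M$. Replacing $\K$ by its mirror image $\K M$ does not change $u$, $v$, $H$ or $R_1$, so we may assume that
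\[ B=(x,z,y). \]
It remains to list the pairs $(H,R_1)$. If $H=W_Q$, then $R_1$ is $S$ or $SM$, and the four graphs $Q$ give eight pairs.

Otherwise $H$ has index $2$ in $W_Q$ and omits $M$. It then contains exactly one of $S$ and $SM$, so it determines $R_1$. The square cannot occur, since it would give $|H_v|=2$. For the tetrahedron, $W_Q$ is isomorphic to the symmetric group of degree $4$, so $H$ is the rotation group $[3,3]^+$. For the cube and octahedron, note that $W$ is generated by the conjugates of $(y,x,z)$ and $(x,y,-z)$. Hence it has just three non-trivial homomorphisms to $\{\pm1\}$: the sign $\pi$ of the underlying permutation, the product $\sigma$ of the three signs, and $\det=\pi\sigma$. Their kernels are denoted $[3,3]^*$, $[3,3]$ and $[3,4]^+$. Since $M\notin H$, the group $H$ is the kernel of $\det$ or $\pi$ for the cube, and of $\det$ or $\sigma$ for the octahedron. This gives five more pairs.

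We now check that all thirteen pairs satisfy the hypotheses of Lemma~\ref{wythoff}. By (\ref{index}), the graph defined there is the connected graph $Q$. The number $r=|H|/|vH|$ is at least $3$ in each case. Lemma~\ref{stab} gives $\Gamma_o\leq W_Q$, which is all that is needed when $H=W_Q$. If $H$ is the rotation subgroup of $W_Q$, then $\Gamma$ preserves orientation because $R_0$ does, and so $\Gamma_o=H$. In the last two cases $H$ is the kernel of $\chi=\pi$ or $\chi=\sigma$. Consider the homomorphism
\[ (p\mapsto pA+t)\ \longmapsto\ \chi(A)\,(-1)^{t_1+t_2+t_3} \qquad (A\in W,\ t\in\Z^3). \]
It is trivial on $H$. It is also trivial on $R_0$, since $\chi(-B)=-1$ and $v$ has odd coordinate sum. So it is trivial on $\Gamma$, and again $\Gamma_o=H$.

Thus we obtain thirteen simply flag-transitive complexes, each with full symmetry group $\Gamma$. In such a complex the base flag determines $R_1$, so $|H|$ and $\det R_1$ are similarity invariants. They separate the complexes with a given $Q$: when $H=W_Q$ the two choices of $R_1$ have opposite determinants, and when $H$ has index $2$ we have $R_1=SM$ for the rotation subgroup and $R_1=S$ for the other subgroup. This completes the proof of the following theorem.

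\begin{theorem}
\label{thm8}
The regular complexes with $r\geq 3$ and at most eight edges at a vertex form seventeen similarity classes. Thirteen have non-planar faces and are simply flag-transitive. The other four have planar faces, are not simply flag-transitive, and are the $2$-skeletons of $\{4,3,4\}$, $\apeir\{3,3\}$, $\apeir\{3,4\}$ and $\apeir\{4,3\}$.
\end{theorem}

\section{The enumeration}
\label{enum}

By Lemma~\ref{six}, every regular complex other than a polyhedron is covered by exactly one of Theorems~\ref{thm12} and~\ref{thm8}. Together they give the classification.

\begin{theorem}[Pellicer \& Schulte]
The regular polygonal complexes in $\E$ other than polyhedra form exactly $25$ similarity classes. Of these, $21$ consist of simply flag-transitive complexes, and the remaining $4$ consist of $2$-skeletons of regular $4$-apeirotopes in $\E$.
\end{theorem}

Table~\ref{tab} lists the complexes $\K(H,R_1,B)$, with $v$ as in Lemma~\ref{six}. Its last two columns are for comparison with \cite[Table~1]{ps2} and play no part in the proof. The shape of a face is read off from its successive edge vectors $v(-R_1B)^i$. As in \cite{ps2}, $p_c$ and $p_s$ stand for convex and skew $p$-gons, $\infty_2$ for a zigzag, and $\infty_3$ and $\infty_4$ for helices over a triangle and a square. The pair in parentheses in a name records the dimensions of the mirrors of $R_0$ and $R_1$. The last four rows name the apeirotope whose $2$-skeleton is meant.

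\begin{table}[htb]
\centering
\small
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
$Q$ & $H$ & $R_1$ & $B$ & $r$ & face & name\\
\hline\hline
cuboctahedron & $[3,4]$ & $(y,x,z)$ & $I$ & 4 & $\infty_2$ & $\K(0,2)$\\
 & $[3,4]$ & $(y,x,z)$ & $(x,z,y)$ & 4 & $6_s$ & $\K_8(1,2)$\\
 & $[3,4]$ & $(y,x,z)$ & $(-x,y,z)$ & 4 & $4_s$ & $\K_1(1,2)$\\
 & $[3,4]$ & $(y,x,z)$ & $(-x,z,y)$ & 4 & $3_c$ & $\K(2,2)$\\
\hline
non-standard & $[3,4]$ & $(-y,-x,-z)$ & $I$ & 4 & $\infty_2$ & $\K(0,1)$\\
cuboctahedron & $[3,4]$ & $(-y,-x,-z)$ & $(x,z,y)$ & 4 & $\infty_3$ & $\K_8(1,1)$\\
 & $[3,4]$ & $(-y,-x,-z)$ & $(-x,y,z)$ & 4 & $\infty_4$ & $\K_5(1,1)$\\
 & $[3,4]$ & $(-y,-x,-z)$ & $(-x,z,y)$ & 4 & $6_c$ & $\K(2,1)$\\
\hline\hline
cube & $[3,4]$ & $S$ & $(x,z,y)$ & 6 & $4_s$ & $\K_3(1,2)$\\
 & $[3,4]$ & $SM$ & $(x,z,y)$ & 6 & $\infty_3$ & $\K_1(1,1)$\\
 & $[3,3]^*$ & $S$ & $(x,z,y)$ & 3 & $4_s$ & $\K_2(1,2)$\\
 & $[3,4]^+$ & $SM$ & $(x,z,y)$ & 3 & $\infty_3$ & $\K_9(1,1)$\\
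\hline
tetrahedron & $[3,3]$ & $S$ & $(x,z,y)$ & 6 & $6_s$ & $\K_7(1,2)$\\
 & $[3,3]$ & $SM$ & $(x,z,y)$ & 6 & $\infty_4$ & $\K_4(1,1)$\\
 & $[3,3]^+$ & $SM$ & $(x,z,y)$ & 3 & $\infty_4$ & $\K_6(1,1)$\\
\hline
octahedron & $[3,4]$ & $S$ & $(x,z,y)$ & 8 & $6_s$ & $\K_6(1,2)$\\
 & $[3,4]$ & $SM$ & $(x,z,y)$ & 8 & $\infty_3$ & $\K_3(1,1)$\\
 & $[3,3]$ & $S$ & $(x,z,y)$ & 4 & $6_s$ & $\K_4(1,2)$\\
 & $[3,4]^+$ & $SM$ & $(x,z,y)$ & 4 & $\infty_3$ & $\K_7(1,1)$\\
\hline
square & $[4,2]$ & $S$ & $(x,z,y)$ & 4 & $6_s$ & $\K_5(1,2)$\\
 & $[4,2]$ & $SM$ & $(x,z,y)$ & 4 & $\infty_3$ & $\K_2(1,1)$\\
\hline\hline
cube & $[3,4]$ & $S$ & $I$ & 3 & $\infty_2$ & $\apeir\{4,3\}$\\
tetrahedron & $[3,3]$ & $S$ & $I$ & 3 & $\infty_2$ & $\apeir\{3,3\}$\\
octahedron & $[3,4]$ & $S$ & $I$ & 4 & $\infty_2$ & $\apeir\{3,4\}$\\
octahedron & $[3,4]$ & $S$ & $(x,-y,-z)$ & 4 & $4_c$ & $\{4,3,4\}$\\
\hline
\end{tabular}
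\medskip
\caption{The 25 regular complexes with $r\geq 3$.}
\label{tab}
\end{table}

\begin{thebibliography}{99}

\bibitem{doy} O.~Delgado Friedrichs, M.~O'Keeffe and O.~M.~Yaghi, {\em Three-periodic nets and tilings: regular and quasiregular nets}, Acta Cryst. A 59 (2003), 22--27.

\bibitem{d1} A.~W.~M.~Dress, {\em A combinatorial theory of Gr\"unbaum's new regular polyhedra, I}, Aequationes Math. 23 (1981), 252--265.

\bibitem{d2} A.~W.~M.~Dress, {\em A combinatorial theory of Gr\"unbaum's new regular polyhedra, II}, Aequationes Math. 29 (1985), 222--243.

\bibitem{gb} L.~C.~Grove and C.~T.~Benson, {\em Finite Reflection Groups\/} (2nd edition), Springer, New York, 1985.

\bibitem{gr} B.~Gr\"unbaum, {\em Regular polyhedra --- old and new}, Aequationes Math. 16 (1977), 1--20.

\bibitem{pm} P.~McMullen, {\em Regular polytopes of full rank}, Discrete Comput. Geom. 32 (2004), 1--35.

\bibitem{ordinary} P.~McMullen and E.~Schulte, {\em Regular polytopes in ordinary space}, Discrete Comput. Geom. 17 (1997), 449--478.

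\bibitem{arp} P.~McMullen and E.~Schulte, {\em Abstract Regular Polytopes}, Cambridge University Press, Cambridge, 2002.

\bibitem{ps1} D.~Pellicer and E.~Schulte, {\em Regular polygonal complexes in space, I}, Trans. Amer. Math. Soc. 362 (2010), 6679--6714.

\bibitem{ps2} D.~Pellicer and E.~Schulte, {\em Regular polygonal complexes in space, II}, Trans. Amer. Math. Soc. 365 (2013), 2031--2061; arXiv:1210.2061.

\bibitem{rat} J.~G.~Ratcliffe, {\em Foundations of Hyperbolic Manifolds\/} (2nd edition), Springer, New York, 2006.

\bibitem{nets} E.~Schulte, {\em Polyhedra, complexes, nets and symmetry}, Acta Cryst. A 70 (2014), 203--216; arXiv:1403.0045.

\bibitem{sw} E.~Schulte and A.~I.~Weiss, {\em Skeletal geometric complexes and their symmetries}, arXiv:1610.02619.

\end{thebibliography}

\end{document}
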